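\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\title[]{Nonequilibrium Steady States of Nernst-Planck-Navier-Stokes Systems with Arbitrarily Many Ionic Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Nernst-Planck-Navier-Stokes system in a smooth bounded domain of $\R^d$, $d=2,3$, for any number of ionic species with arbitrary valences and diffusivities. The potential is prescribed on the boundary. Each species either has a prescribed boundary concentration, or is blocked and has a prescribed mass. We prove that smooth steady states exist for all such data, without any smallness assumption. This removes the restrictions to two species and to purely Dirichlet conditions from the existence theorem of Constantin, Ignatova and Lee. We also show that smooth time dependent solutions have an absorbing ball in energy. When the boundary electrochemical potentials are nearly constant, the steady state is unique and attracts every global smooth solution exponentially fast.
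\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected domain with smooth boundary, filled with a viscous fluid in which $N$ ionic species are dissolved. Their concentrations $c_1,\dots,c_N$ obey the Nernst-Planck equations
\begin{equation}\label{np}
\pa_tc_i+\dv J_i=0,\qquad J_i=c_iu-D_i(\na c_i+z_ic_i\na\Phi),
\end{equation}
the electric potential solves
\begin{equation}\label{pois}
-\epsilon\Delta\Phi=\rho=\sum_{i=1}^Nz_ic_i,
\end{equation}
and the fluid velocity solves
\begin{equation}\label{nse}
\pa_tu+\beta\,u\cdot\na u-\nu\Delta u+\na p=-K\rho\na\Phi,\qquad\dv u=0.
\end{equation}
The valences $z_i\in\R$ and the diffusivities $D_i>0$ are arbitrary, as are the permittivity $\epsilon>0$, the viscosity $\nu>0$ and the coupling constant $K>0$. We allow any $\beta\in[0,1]$. The choice $\beta=1$ gives the Nernst-Planck-Navier-Stokes (NPNS) system, and $\beta=0$ gives Stokes flow.

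We split $\{1,\dots,N\}$ into a set $\cO$ of \emph{open} species and a set $\cB$ of \emph{blocked} species, either of which may be empty, and impose
\begin{equation}\label{bc}
\begin{aligned}
&u=0,\quad\Phi=W&&\text{on }\pa\Omega,\\
&c_i=\gamma_i>0&&\text{on }\pa\Omega,&&i\in\cO,\\
&J_i\cdot n=0&&\text{on }\pa\Omega,\qquad\int_\Omega c_i\,dx=m_i>0,&&i\in\cB.
\end{aligned}
\end{equation}
Here $W,\gamma_i\in C^\infty(\pa\Omega)$ and $n$ is the outer normal. The masses $m_i$ are conserved by the evolution. The case $\cB=\emptyset$ is the Dirichlet problem. Open cations together with blocked anions describe an electrolyte enclosed by ion-selective membranes, a standard setting for electroconvection \cite{dwm,rz}.

In terms of the electrochemical potentials $\mu_i=\log c_i+z_i\Phi$, the fluxes are $J_i=c_i(u-D_i\na\mu_i)$. The distance of the data from equilibrium is measured by
\begin{equation}\label{theta}
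\theta=\max_{i\in\cO}\ \operatorname*{osc}_{\pa\Omega}\,(\log\gamma_i+z_iW),
\end{equation}
with $\theta=0$ if $\cO=\emptyset$. When $\theta=0$ the free energy decreases in time, and the steady states are Boltzmann states with the fluid at rest. Their stability is studied in \cite{ci,abdo}; see also \cite{bfs}. When $\theta>0$ the boundary does work on the system. In the absence of a fluid, the steady problem can still be handled by the maximum principle for $e^{\mu_i}$ \cite{mock}, but advection destroys that principle.

The closest earlier result is due to Constantin, Ignatova and Lee \cite[Theorem 1]{cil}. They construct smooth steady states for arbitrary data when $N=2$, $z_1=-z_2=1$ and $\cB=\emptyset$. Weak solutions of a steady problem for a cation-anion pair had been considered by Jerome \cite{jerome}. In the same two species Dirichlet setting, with Stokes flow, \cite{cil} also obtains an absorbing ball in $L^\infty$ and the global stability of weak one dimensional currents in a periodic strip. Lee then constructed a global attractor \cite{lee1}, and proved global stability in general domains when the boundary concentrations and the applied field are small \cite{lee2}. For $N$ species, Abdo \cite{abdo} recently proved exponential decay of classical solutions that are uniformly bounded in a suitable $L^p$, under the equilibrium condition. A three species model without fluid is treated in \cite{jn}.

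The existence proof in \cite{cil} rests on an $L^2$ estimate, in which the drift terms produce $(c_1^2-c_2^2)\rho\ge|\rho|^3$. With three or more species the corresponding expression $\rho\sum_iz_ic_i^2$ has no sign. That estimate also uses the Dirichlet condition for both species. We know of no previous large data existence theorem for nonequilibrium steady states of NPNS with three or more species, or with blocked species.

In Section \ref{sec:steady} we prove our main result, Theorem \ref{thm:exist}: smooth steady states exist for every $N$, every choice of valences, diffusivities and blocked species, and all data. There are two new ingredients. The first is the inequality
\[
\|\Phi\|_{L^\infty}^2\le C\Big(1+\sum_i\int_\Omega c_i|\na\mu_i|^2\,dx\Big).
\]
It holds even though blocked ions can form charged boundary layers that dissipate nothing. We obtain it by differentiating only along the boundary. The second is a way to bound the work done at the boundary. The usual extension of the boundary values of $\mu_i$ into $\Omega$ produces a convective term that is superquadratic relative to the dissipation. We multiply the extension by a slowly varying cutoff in the \emph{concentration}, and the term becomes linear in $u$. This device resembles Hopf's logarithmic cutoff for the steady Navier-Stokes equations, with $c_i$ in place of the distance to the boundary.

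In Section \ref{sec:long} the same two estimates give an absorbing ball for the energy, for all data (Theorem \ref{thm:ball}). In Section \ref{sec:stab} we prove that for small $\theta$ the steady state is unique and globally exponentially stable (Theorem \ref{thm:stab}). The concentrations and the applied potential may be large there, and the steady flow may be nonzero.

The statements on existence and uniqueness of steady states are unconditional. The time dependent statements apply to smooth solutions for as long as they exist, and we do not prove global regularity. It is known, for instance, for $d=2$ with constant $\gamma_i$ and any $W$ and $N$ \cite{ci}, and for $d=3$ with Stokes flow and two open species of valences $\pm1$ \cite{cilfar}. We do not treat a species that is open on one part of the boundary and blocked on the rest.

\subsection{Notation}
We fix a number $A$ such that
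\begin{equation}\label{A}
\|W\|_{C^3(\pa\Omega)}+\sum_{i\in\cO}\|\log\gamma_i\|_{C^3(\pa\Omega)}+\sum_{i\in\cB}|\log m_i|\le A.
\end{equation}
Constants $C$ depend only on $\Omega$, $A$ and the parameters $N,z_i,D_i,\epsilon,\nu,K$. They never depend on $\beta$ or on initial data. A \emph{smooth solution} is $C^\infty$ up to the boundary and has $c_i>0$ on $\overline\Omega$. Unmarked integrals are over $\Omega$, and $\|\cdot\|_q$ is the $L^q(\Omega)$ norm. We write $\Phi=\Phi_0+\Phi_W$, where $\Phi_W$ is the harmonic extension of $W$, so that $\Phi_0=0$ on $\pa\Omega$. We set
\[
\cI=\sum_i\int c_i|\na\mu_i|^2,\qquad
\cD=\sum_iD_i\int c_i|\na\mu_i|^2+\frac\nu K\|\na u\|_2^2 .
\]
The function $\psi(s)=s\log s-s+1$ satisfies
\begin{equation}\label{psi}
\frac{(s-1)^2}{2\max\{1,s\}}\le\psi(s)\le(s-1)^2,\qquad s>0,
\end{equation}
and the energy is
\[
\cH=\sum_i\int\psi(c_i)+\frac\epsilon2\|\na\Phi_0\|_2^2+\frac1{2K}\|u\|_2^2 .
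\]
We use the standard maximum principles, and the $L^q$ and Schauder estimates for the Laplace and Stokes operators \cite{gt,galdi}.

\section{Steady States}\label{sec:steady}
A steady state is a time independent solution of \eqref{np}--\eqref{bc}.

\begin{thm}\label{thm:exist}
Let $d\in\{2,3\}$ and $N\ge1$. For all parameters, every partition $\{1,\dots,N\}=\cO\sqcup\cB$ and all data $W,\gamma_i,m_i$ as in \eqref{bc}, there exists a smooth steady state. Moreover, every smooth steady state satisfies
\begin{equation}\label{apriori}
\sum_i\big(\|c_i\|_{C^2(\overline\Omega)}+\|1/c_i\|_\infty\big)+\|\Phi\|_{C^2(\overline\Omega)}+\|u\|_{C^1(\overline\Omega)}\le C.
\end{equation}
\end{thm}

The fixed point argument requires estimates that persist when the data are multiplied by $\lambda\in(0,1]$. For this reason, in Sections \ref{sec:pot} and \ref{sec:energy} we assume only that
\begin{equation}\label{Aprime}
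\|W\|_{C^3(\pa\Omega)}+\sum_{i\in\cO}\big(\|\gamma_i\|_{L^\infty(\pa\Omega)}+\|\log\gamma_i-k_i\|_{C^1(\pa\Omega)}\big)+\sum_{i\in\cB}m_i\le A'
\end{equation}
for some real numbers $k_i$. In those two subsections, constants depend on $A'$ in place of $A$, and not on the $k_i$. If \eqref{A} holds, then the data $(\lambda W,\lambda\gamma_i,\lambda m_i)$ satisfy \eqref{Aprime} with $k_i=\log\lambda$ and with $A'$ independent of $\lambda$.

\subsection{Control of the Potential by the Dissipation}\label{sec:pot}
No transport equation is used in this subsection. The $c_i$ are any smooth positive functions on $\overline\Omega$ with $c_i=\gamma_i$ on $\pa\Omega$ for $i\in\cO$ and $\int c_i=m_i$ for $i\in\cB$. The potential solves \eqref{pois} with boundary value $W$. We begin with a bound on the charge, proved by a truncation in the spirit of Kato's inequality.

\begin{lemma}\label{lem:charge}
We have $\|\rho\|_1\le C(1+\cI)^{1/2}$. In addition, if $i\in\cO$ and $\sup\gamma_i\le L_0<L_1$, then
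\begin{equation}\label{band}
\int_{\{L_0<c_i<L_1\}}\frac{|\na c_i|^2}{c_i}\le\cI+CL_1\|\rho\|_1,
\end{equation}
with $C$ independent of $L_0$ and $L_1$.
\end{lemma}

\begin{proof}
Let $\rho_\cO=\sum_{i\in\cO}z_ic_i$ and $\rho_\cB=\rho-\rho_\cO$, so that $\|\rho_\cB\|_1\le C$. Let $M=\sup_{\pa\Omega}|\rho_\cO|\le C$. For $L>0$ define
\[
T(s)=\operatorname{sgn}(s)\min\{(|s|-M)_+,L\}.
\]
Then $T(\rho_\cO)\in H^1_0(\Omega)$ and $0\le T'\le1$. Since $\na c_i=c_i\na\mu_i-z_ic_i\na\Phi$, we have pointwise
\[
\na\rho_\cO\cdot\na\Phi=\sum_{i\in\cO}c_i\big(\na\mu_i\cdot z_i\na\Phi-|z_i\na\Phi|^2\big)\le\frac14\sum_{i\in\cO}c_i|\na\mu_i|^2 .
\]
Testing \eqref{pois} with $T(\rho_\cO)$ therefore gives $\int T(\rho_\cO)\rho\le\epsilon\cI/4$. Because $sT(s)\ge L(|s|-M-L)$ and $|T|\le L$, it follows that
\[
\|\rho_\cO\|_1\le(M+L)|\Omega|+\|\rho_\cB\|_1+\frac{\epsilon\cI}{4L}.
\]
The choice $L=(1+\cI)^{1/2}$ proves the first claim.

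For the second, let $S(s)=\min\{(s-L_0)_+,L_1-L_0\}$, so that $S(c_i)\in H^1_0(\Omega)$. We integrate the inequality $|\na c_i|^2/c_i\le c_i|\na\mu_i|^2-2z_i\na c_i\cdot\na\Phi$ over $\{L_0<c_i<L_1\}$. The last term contributes
\[
-2z_i\int\na S(c_i)\cdot\na\Phi=-\frac{2z_i}\epsilon\int S(c_i)\rho\le\frac{2|z_i|}\epsilon L_1\|\rho\|_1.\qedhere
\]
\end{proof}

Next we record two anisotropic embeddings. For a vector field $X$ we write $Xf=X\cdot\na f$.

\begin{lemma}\label{lem:embed}
There is a finite family $\cX$ of smooth vector fields on $\overline\Omega$, all tangent to $\pa\Omega$, such that for smooth $f$ and $v$
\begin{align}
\|f\|_\infty&\le C\Big(\|f\|_{H^1}+\sum_{X\in\cX}\|Xf\|_{H^1}\Big),\label{emb1}\\
\int f^2|v|&\le C\|f\|_2\Big(\|f\|_2+\sum_{X\in\cX}\|Xf\|_2\Big)\|v\|_{H^1}.\label{emb2}
\end{align}
\end{lemma}

\begin{proof}
Cover $\overline\Omega$ by finitely many charts $y=(y',y_d)$. Each chart either lies inside $\Omega$ or represents $\Omega$ locally as $\{y_d>0\}$. Take a subordinate partition of unity $\{\chi_a\}$, and cutoffs $\tilde\chi_a$ supported in the charts and equal to $1$ near $\operatorname{supp}\chi_a$. Let $\cX$ consist of the fields $\tilde\chi_a\pa_{y_j}$ with $1\le j\le d-1$.

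Write $F=\chi_af$ and $V=\chi_av$ in the coordinates $y$, and extend them evenly in $y_d$ in the case of a boundary chart. The $H^1(\R^d)$ norms of $F$ and $\na_{y'}F$ are bounded by the right side of \eqref{emb1}. Since $d\le3$,
\[
\int_{\R^d}\frac{d\xi}{(1+|\xi|^2)(1+|\xi'|^2)}=\pi\int_{\R^{d-1}}\frac{d\xi'}{(1+|\xi'|^2)^{3/2}}<\infty .
\]
The Cauchy-Schwarz inequality then bounds $\|\widehat F\|_{L^1}$, and \eqref{emb1} follows.

On each slice $\{y_d=\text{const}\}$, which has dimension at most two, Ladyzhenskaya's inequality gives
\[
\int F^2|V|\,dy'\le C\|F\|_{L^2(dy')}\|F\|_{H^1(dy')}\|V\|_{L^2(dy')}.
\]
The last factor is at most $C\|v\|_{H^1}$, uniformly in $y_d$, by the trace theorem. We integrate in $y_d$ and sum over $a$. As $\sum_a\chi_a^3$ is bounded below, this proves \eqref{emb2}.
\end{proof}

\begin{prop}\label{prop:pot}
We have
\begin{equation}\label{pot}
\|\Phi\|_\infty^2+\|\na\Phi_0\|_2^2+\sum_i\sum_{X\in\cX}\|X\sqrt{c_i}\|_2^2\le C(1+\cI).
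\end{equation}
Moreover, for each $M$ there is a constant $C_M$ such that $\cI\le M$ implies $\|c_i\|_3\le C_M$ for all $i$.
\end{prop}

\begin{proof}
Fix $X\in\cX$ and let $f=X\Phi_0$. Expanding $c_i(X\mu_i)^2$ and discarding the term $z_i^2c_i(X\Phi)^2$, we find
\begin{equation}\label{expand}
4\sum_i\|X\sqrt{c_i}\|_2^2+2\int(X\rho)f+2\int(X\rho)(X\Phi_W)\le C\cI .
\end{equation}
Because $X\cdot n=0$, the last integral equals $-\int\rho\dv\big((X\Phi_W)X\big)$, which is at most $C\|\rho\|_1$ in absolute value.

The key point is that $f$ vanishes on $\pa\Omega$, because $X$ is tangent to the boundary and $\Phi_0$ vanishes there. Applying $X$ to \eqref{pois} gives, with summation over $j$ and $k$,
\[
\epsilon^{-1}X\rho=-\Delta f+2\pa_j(\pa_jX^k\,\pa_k\Phi_0)-\Delta X^k\,\pa_k\Phi_0 .
\]
We multiply by $f$ and integrate by parts, and no boundary term appears. Using $|f|\le C|\na\Phi_0|$ we obtain
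\[
\int(X\rho)f\ge\frac\epsilon2\|\na f\|_2^2-C\|\na\Phi_0\|_2^2 .
\]
Thus \eqref{expand} yields
\begin{equation}\label{tang}
\sum_i\|X\sqrt{c_i}\|_2^2+\|X\Phi_0\|_{H^1}^2\le C\big(\cI+\|\rho\|_1+\|\na\Phi_0\|_2^2\big).
\end{equation}
We also have
\begin{equation}\label{elec}
\epsilon\|\na\Phi_0\|_2^2=\int\rho\,\Phi_0\le\|\rho\|_1\|\Phi_0\|_\infty .
\end{equation}
By \eqref{emb1}, \eqref{tang} and \eqref{elec},
\[
\|\Phi_0\|_\infty^2\le C\big(\cI+\|\rho\|_1+\|\rho\|_1\|\Phi_0\|_\infty\big).
\]
Young's inequality and Lemma \ref{lem:charge} give $\|\Phi_0\|_\infty^2\le C(1+\cI)$. The other two terms in \eqref{pot} are then bounded by \eqref{elec} and \eqref{tang}.

Suppose now that $\cI\le M$. As in \cite{ci}, we use the bound on $\Phi$ together with the identity
\[
c_i|\na\mu_i|^2=4e^{-z_i\Phi}|\na e^{\mu_i/2}|^2
\]
to bound $\|\na e^{\mu_i/2}\|_2$. The function $e^{\mu_i/2}=\sqrt{c_i}\,e^{z_i\Phi/2}$ has bounded boundary values if $i\in\cO$, and bounded $L^2$ norm if $i\in\cB$. In either case it is bounded in $H^1\subset L^6$. Hence $c_i$ is bounded in $L^3$.
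\end{proof}

\subsection{A Truncated Energy Inequality}\label{sec:energy}
For $i\in\cO$, let $h_i$ be a smooth extension of $\log\gamma_i+z_iW-k_i$ to $\overline\Omega$ with $\|h_i\|_{C^1}\le C$. For $i\in\cB$, put $h_i=0$ and $k_i=0$. Given $\delta\in(0,1)$, let $L_0=1+A'$ and $L_1=L_0e^{1/\delta}$, and define
\[
g(s)=\begin{cases}1,&0\le s\le L_0,\\ 1-\delta\log(s/L_0),&L_0\le s\le L_1,\\ 0,&s\ge L_1,\end{cases}
\qquad G(s)=\int_0^sg(\tau)\,d\tau .
\]
Then $0\le G\le L_1$, and $s|g'(s)|=\delta$ on $(L_0,L_1)$, while $g'=0$ outside $[L_0,L_1]$. The modified energy is
\begin{equation}\label{E}
\cE=\cH+\int\rho\,\Phi_W-\sum_i\int\big(k_ic_i+h_iG(c_i)\big).
\end{equation}

\begin{prop}\label{prop:energy}
There are $\delta\in(0,1)$ and $C_0>0$, depending only on $\Omega$, the parameters and $A'$, such that every smooth solution of \eqref{np}--\eqref{bc} satisfies
\begin{equation}\label{energy}
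\frac{d\cE}{dt}+\frac12\cD\le C_0 .
\end{equation}
In particular, every smooth steady state satisfies $\cD\le2C_0$.
\end{prop}

\begin{proof}
We have $\sum_ic_i\na\mu_i=\na\sum_ic_i+\rho\na\Phi$. Together with the kinetic energy balance for \eqref{nse}, this gives
\begin{equation}\label{work}
\sum_i\int J_i\cdot\na\mu_i=-\sum_iD_i\int c_i|\na\mu_i|^2+\int\rho\,u\cdot\na\Phi=-\cD-\frac1{2K}\frac d{dt}\|u\|_2^2 .
\end{equation}
We test \eqref{np} with the Lipschitz function $\mu_i-k_i-h_ig(c_i)$. For $i\in\cO$ this function vanishes on $\pa\Omega$, because $g(\gamma_i)=1$. For $i\in\cB$ the normal flux vanishes. So there are no boundary terms. Summing over $i$, and using \eqref{work} and $\int\Phi_0\,\pa_t\rho=\frac\epsilon2\frac d{dt}\|\na\Phi_0\|_2^2$, we get
\begin{equation}\label{identity}
\frac{d\cE}{dt}+\cD=-\sum_{i\in\cO}\int J_i\cdot\na\big(h_ig(c_i)\big).
\end{equation}

In the estimates below, $C$ does not depend on $\delta$. For the convective part of $J_i$, two integrations by parts give
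\[
\int c_iu\cdot\na\big(h_ig(c_i)\big)=-\int h_i\,u\cdot\na G(c_i)=\int G(c_i)\,u\cdot\na h_i,
\]
which is at most $CL_1\|u\|_2$ in absolute value. The diffusive part of $J_i$ contributes two terms. Since $c_i\le L_1$ wherever $g(c_i)\ne0$, the first satisfies
\[
\Big|\int g(c_i)\,c_i\na\mu_i\cdot\na h_i\Big|\le CL_1^{1/2}\cI^{1/2}.
\]
By \eqref{band}, the second satisfies
\[
\Big|\int h_i\,c_ig'(c_i)\na\mu_i\cdot\na c_i\Big|
\le C\delta\int_{\{L_0<c_i<L_1\}}|\na\mu_i||\na c_i|
\le C\delta\big(\cI+L_1\|\rho\|_1\big).
\]
Using Lemma \ref{lem:charge} and Poincar\'e's inequality, we see that the right side of \eqref{identity} is at most
\[
C\delta\,\cD+CL_1(1+\cD)^{1/2}.
\]
We fix $\delta$ so that $C\delta\le1/4$, which also fixes $L_1$. Young's inequality then gives \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}
Positivity of the concentrations comes from the following linear fact. It is classical (see \cite{dv} for the no-flux case), and we include the short proof.

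\begin{lemma}\label{lem:linear}
Let $0<\alpha<1$, $b\in C^{1,\alpha}(\overline\Omega;\R^d)$ and $Lc=\dv(\na c+bc)$. Consider the equation $Lc=0$ with one of the conditions
\begin{enumerate}
\item[(a)] $c=\gamma$ on $\pa\Omega$, where $0<\gamma\in C^{2,\alpha}(\pa\Omega)$;
\item[(b)] $(\na c+bc)\cdot n=0$ on $\pa\Omega$ and $\int c=m$, where $m>0$.
\end{enumerate}
In each case there is a unique solution $c\in C^{2,\alpha}(\overline\Omega)$. It is positive on $\overline\Omega$, and it depends continuously on $(b,\gamma)$, respectively $(b,m)$, in these norms.
\end{lemma}

\begin{proof}
The formal adjoint $L^*\varphi=\Delta\varphi-b\cdot\na\varphi$ obeys the maximum principle. By Schauder theory, all the boundary value problems below are Fredholm of index zero. Let $f\ge0$ be smooth.

In case (a), solve $L^*\varphi=-f$ with $\varphi=0$ on $\pa\Omega$. Then $\pa_n\varphi\le0$, and $Lc=0$ implies $\int cf=-\int_{\pa\Omega}c\,\pa_n\varphi\,dS$. Hence nonnegative boundary values force $c\ge0$. The map $c\mapsto(Lc,c|_{\pa\Omega})$ is therefore injective, and so it is an isomorphism.

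In case (b), consider the problem
\[
L^*\varphi+s=f,\qquad\pa_n\varphi|_{\pa\Omega}=0,\qquad\int\varphi=0
\]
for $\varphi$ and a constant $s$. If $\pa_n\varphi=0$ and $L^*\varphi$ has one sign, then $\varphi$ is constant, by the strong maximum principle and Hopf's lemma. It follows that this problem is uniquely solvable, and that $s\ge0$. If $Lc=0$ and the normal flux vanishes, Green's formula gives $\int cf=s\int c$. Thus $\int c\ge0$ forces $c\ge0$, and $\int c=0$ forces $c=0$. Now consider the map
\[
c\mapsto\Big(Lc+\int c,\ (\na c+bc)\cdot n|_{\pa\Omega}\Big).
\]
If it sends $c$ to $(m,0)$ for some constant $m$, integration over $\Omega$ shows that $\int c=m$ and $Lc=0$. So the map is injective, hence an isomorphism, and it provides the solution.

Both isomorphisms depend continuously on $b$, and therefore so do their inverses. Finally, a nonnegative solution $c\not\equiv0$ has no interior zero, by the strong maximum principle. In case (b), a boundary zero would satisfy $\pa_nc=0$, contradicting Hopf's lemma.
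\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textbf{Step 1. The fixed point map.} Let
\[
Y=\{(\Phi,u)\in C^{2,1/4}(\overline\Omega)\times C^{1,1/4}(\overline\Omega;\R^d):\ \dv u=0,\ u|_{\pa\Omega}=0\}.
\]
Given $(\Phi,u)\in Y$, put $b_i=z_i\na\Phi-u/D_i$. Let $c_i>0$ be the solution from Lemma \ref{lem:linear} with $b=b_i$, using (a) with $\gamma_i$ if $i\in\cO$, and (b) with $m_i$ if $i\in\cB$. With $\rho=\sum_iz_ic_i$, define $\cT(\Phi,u)=(\Psi,U)$ by
\[
-\epsilon\Delta\Psi=\rho,\qquad-\nu\Delta U+\na p=-K\rho\na\Phi-\beta u\cdot\na u,\qquad\dv U=0,
\]
with $\Psi=W$ and $U=0$ on $\pa\Omega$.

The map $\cT:Y\to Y$ is continuous. On a bounded subset of $Y$, the fields $b_i$ are precompact in $C^{1,1/8}$, so the $c_i$ are bounded in $C^{2,1/8}$ by Lemma \ref{lem:linear}. Then $(\Psi,U)$ is bounded in $C^{4,1/8}\times C^{2,1/4}$. Hence $\cT$ is compact. By Schaefer's theorem \cite[Theorem 11.3]{gt}, $\cT$ has a fixed point provided the solutions of
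\begin{equation}\label{homotopy}
(\Phi,u)=\lambda\cT(\Phi,u),\qquad0<\lambda\le1,
\end{equation}
form a bounded subset of $Y$.

Every solution of \eqref{homotopy} is smooth. Indeed, if $(\Phi,u)\in C^{k+1,1/4}\times C^{k,1/4}$ with $k\ge1$, then $c_i\in C^{k+1,1/4}$, and so $(\Phi,u)\in C^{k+3,1/4}\times C^{k+1,1/4}$. The equations for the $c_i$ are linear. Therefore $(\lambda c_1,\dots,\lambda c_N,\Phi,u)$ is a smooth steady state for the data $(\lambda W,\lambda\gamma_i,\lambda m_i)$, with $\beta$ replaced by $\lambda\beta$. It remains to bound such steady states uniformly in $\lambda$.

\textbf{Step 2. A priori bounds.} Let $(c_1,\dots,c_N,\Phi,u)$ now denote any smooth steady state for the data $(\lambda W,\lambda\gamma_i,\lambda m_i)$ and any $\beta\in[0,1]$. Propositions \ref{prop:energy} and \ref{prop:pot} give, uniformly in $\lambda$,
\[
\|u\|_{H^1}+\sum_i\|c_i\|_3\le C.
\]
Consequently $\|\Phi\|_{W^{2,3}}\le C$ and $\|b_i\|_6\le C$. The equation $\Delta c_i=-\dv(b_ic_i)$, with either boundary condition, implies
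\[
\|c_i\|_{W^{1,q}}\le C_q(1+\|b_ic_i\|_q),\qquad 1<q<\infty.
\]
We use this with $q=2,3,4$ in turn, and obtain bounds for $c_i$ in $H^1\subset L^6$, then in $W^{1,3}\subset L^{12}$, and then in $W^{1,4}\subset C^{0,1/4}$. It follows that $\|\Phi\|_{C^{2,1/4}}\le C$, and the force $\rho\na\Phi$ is bounded in $L^\infty$.

The term $u\cdot\na u$ is bounded in $L^{3/2}$, so the Stokes estimates bound $u$ in $W^{2,3/2}\subset W^{1,3}$. Then $u\cdot\na u$ is bounded in $L^2$, and $u$ in $H^2$. Finally $u\cdot\na u$ is bounded in $L^6$, and $u$ in $W^{2,6}\subset C^{1,1/2}$. Thus $\|(\Phi,u)\|_Y\le C$, and a smooth steady state exists.

\textbf{Step 3. The bound \eqref{apriori}.} Take $\lambda=1$ in Step 2. For all data obeying \eqref{A} and all corresponding smooth steady states, the $b_i$ lie in a fixed compact subset of $C^{1,1/8}$. The $\gamma_i$ lie in a compact set of positive functions in $C^{2,1/8}(\pa\Omega)$, and the $m_i$ in a compact subset of $(0,\infty)$. By Lemma \ref{lem:linear}, the $c_i$ lie in a compact set of positive functions in $C^{2,1/8}(\overline\Omega)$. This proves \eqref{apriori}.
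\end{proof}

\subsection{Nonzero Flow}
The criterion for nonzero velocity in \cite{cil} adapts to the present setting. It involves only the open species.

\begin{prop}\label{prop:flow}
If $\oint_\Gamma\big(\sum_{i\in\cO}z_i\gamma_i\big)\,dW\ne0$ for some smooth closed curve $\Gamma\subset\pa\Omega$, then every smooth steady state has $u\not\equiv0$.
\end{prop}

\begin{proof}
Suppose $u\equiv0$. For $i\in\cB$, testing $\dv J_i=0$ with $\mu_i$ gives $\na\mu_i=0$, that is, $z_ic_i\na\Phi=-\na c_i$. Then \eqref{nse} becomes
\[
\sum_{i\in\cO}z_ic_i\na\Phi=\na\Big(\sum_{i\in\cB}c_i-\frac pK\Big).
\]
Integrating along $\Gamma$ gives a contradiction.
\end{proof}

\section{Long Time Behavior of Solutions}\label{sec:long}
From now on we assume \eqref{A} and take $k_i=0$ in \eqref{E}. The next theorem places no restriction on $\theta$. It replaces the $L^\infty$ absorbing ball of \cite{cil}, which comes from a maximum principle specific to two species, by a ball in the energy.

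\begin{thm}\label{thm:ball}
There are constants $R$ and $C$, depending only on $\Omega$, the parameters and $A$, with the following property. Every smooth solution of \eqref{np}--\eqref{bc} on $[0,T)$, $T\le\infty$, satisfies $\cH(t)\le C(1+\cH(0))$ on $[0,T)$. Moreover, for $t\ge T_0:=C\cH(0)$,
\begin{equation}\label{ball}
\cH(t)\le R,\qquad\int_t^{t+1}\big(\cD+\|\Phi\|_\infty^2\big)\,ds\le R,
\end{equation}
whenever these times lie in $[0,T)$.
\end{thm}

\begin{proof}
Since $G$ is bounded and $\psi$ grows superlinearly,
\begin{equation}\label{compare}
|\cE-\cH|\le C\Big(1+\sum_i\|c_i\|_1\Big)\le\frac12\cH+C_1
\end{equation}
for some constant $C_1$. At any time when $\cD\le4C_0$, Proposition \ref{prop:pot} and Poincar\'e's inequality bound $\|c_i\|_3$, $\|\na\Phi_0\|_2$ and $\|u\|_2$. At such times, therefore, $\cE\le R_1$ for a constant $R_1$, which we take larger than $C_1$.

Equivalently, $\cE>R_1$ implies $\cD>4C_0$, and then $d\cE/dt\le-C_0$ by \eqref{energy}. It follows that
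\[
\cE(t)\le\max\{R_1,\ \cE(0)-C_0t\}.
\]
In view of \eqref{compare}, this proves the first claim. It also gives $\cH(t)\le2(R_1+C_1)$ for $t\ge3\cH(0)/(2C_0)$. For the integral bound in \eqref{ball}, we integrate \eqref{energy} over $[t,t+1]$ and use $\cE\ge-C_1$ and \eqref{pot}.
\end{proof}

\section{Global Stability Near Equilibrium}\label{sec:stab}
Fix a smooth steady state $(c_i^*,\Phi^*,u^*)$, with electrochemical potentials $\mu_i^*$ and fluxes $J_i^*$. For a smooth solution with the same data we write
\[
r_i=\frac{c_i}{c_i^*},\qquad\phi=\Phi-\Phi^*,\qquad w_i=\mu_i-\mu_i^*=\log r_i+z_i\phi,\qquad v=u-u^*.
\]
The relative energy and the relative dissipation are
\[
\cF=\sum_i\int c_i^*\psi(r_i)+\frac\epsilon2\|\na\phi\|_2^2+\frac1{2K}\|v\|_2^2,\qquad
\cD_*=\sum_iD_i\int c_i|\na w_i|^2+\frac\nu K\|\na v\|_2^2 .
\]

\begin{thm}\label{thm:stab}
There are constants $\theta_0,\omega,C>0$, depending only on $\Omega$, the parameters and $A$, such that the following holds when the quantity \eqref{theta} satisfies $\theta\le\theta_0$. The system \eqref{np}--\eqref{bc} has exactly one smooth steady state. Every smooth solution on $[0,T)$, with initial data of any size, satisfies
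\begin{equation}\label{decay}
\sum_i\|c_i(t)-c_i^*\|_1^2+\cF(t)\le Ce^{-\omega(t-T_0)},\qquad T_0\le t<T,
\end{equation}
where $T_0$ is the time in Theorem \ref{thm:ball}.
\end{thm}

\begin{rem}
The hypothesis $\theta\le\theta_0$ is compatible with that of Proposition \ref{prop:flow}, so the theorem covers steady states with nonzero flow. Unlike the threshold obtained in \cite{cil} for the strip, $\theta_0$ is not explicit. The regime of small concentrations in \cite{lee2} is a different one and is not contained in ours.
\end{rem}

The main step is to bound $\cF$ by $\cD_*$. Inequalities between free energy and dissipation have a long history for drift-diffusion systems \cite{gg,ggh}. When $\cD_*$ is small we compare $c_i$ with the state generated by the current potential, as Abdo does in the equilibrium case \cite{abdo}. Proposition \ref{prop:pot} supplies the bound on $\Phi$ that this comparison needs, so no uniform $L^p$ bound has to be assumed.

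\begin{lemma}\label{lem:coercive}
At any time when $\cH\le R$, with $R$ as in Theorem \ref{thm:ball},
\begin{equation}\label{coercive}
\cF+\sum_i\int|c_i-c_i^*||v|\le C\cD_* .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{apriori} and the hypothesis, $\cF\le C$ and $\|c_i\|_1\le C$. Hence
\begin{equation}\label{ID}
\cI\le2\sum_i\int c_i|\na w_i|^2+2\sum_i\|\na\mu_i^*\|_\infty^2\|c_i\|_1\le C(1+\cD_*).
\end{equation}

Suppose first that $\cD_*\ge1$. Then $\cF\le C\cD_*$ and $\int c_i^*|v|\le C\cD_*^{1/2}\le C\cD_*$. Applying \eqref{emb2} with $f=\sqrt{c_i}$, and then \eqref{pot} and \eqref{ID}, we get
\[
\int c_i|v|\le C(1+\cI)^{1/2}\|\na v\|_2\le C\cD_* .
\]
This proves \eqref{coercive} in the first case.

Suppose now that $\cD_*\le1$. By \eqref{ID} and \eqref{pot}, $\|\phi\|_\infty\le C$. The weights $\pi_i=c_i^*e^{-z_i\phi}$ thus satisfy $C^{-1}\le\pi_i\le C$. With $y_i=e^{w_i/2}$ we have
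\[
c_i=\pi_iy_i^2,\qquad c_i|\na w_i|^2=4\pi_i|\na y_i|^2 .
\]
Let $a_i=1$ for $i\in\cO$, and $a_i=(m_i/\int\pi_i)^{1/2}$ for $i\in\cB$. Then $C^{-1}\le a_i\le C$, and we claim that
\begin{equation}\label{ya}
\|y_i-a_i\|_{H^1}\le C\|\na y_i\|_2\le C\cD_*^{1/2}.
\end{equation}
For $i\in\cO$ this is Poincar\'e's inequality, since $y_i=1$ on $\pa\Omega$. For $i\in\cB$, the number $a_i$ is the $L^2$ norm of $y_i$ with respect to the probability measure $\pi_i\,dx/\int\pi_i$. If $\bar y_i$ denotes the mean of $y_i$, the triangle inequality gives $|a_i-\bar y_i|\le C\|y_i-\bar y_i\|_2$. Then \eqref{ya} follows from the Poincar\'e-Wirtinger inequality.

Put $\tilde c_i=a_i^2\pi_i$. By \eqref{ya},
\begin{equation}\label{ctilde}
\|c_i-\tilde c_i\|_2\le C\|y_i-a_i\|_4\|y_i+a_i\|_4\le C\cD_*^{1/2}.
\end{equation}
We have $\log(\tilde c_i/c_i^*)=2\log a_i-z_i\phi$. Also $\log a_i\int(\tilde c_i-c_i^*)=0$, because $a_i=1$ for open species and the two masses agree for blocked ones. Combining these facts with $\epsilon\|\na\phi\|_2^2=\sum_iz_i\int(c_i-c_i^*)\phi$, we find
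\[
\epsilon\|\na\phi\|_2^2+\sum_i\int(\tilde c_i-c_i^*)\log\frac{\tilde c_i}{c_i^*}=\sum_iz_i\int(c_i-\tilde c_i)\phi\le C\cD_*^{1/2}\|\na\phi\|_2 .
\]
Since $\tilde c_i$ and $c_i^*$ are bounded above, the integrand on the left is at least $C^{-1}(\tilde c_i-c_i^*)^2$. Together with \eqref{ctilde}, this gives
\[
\|\na\phi\|_2^2+\sum_i\|c_i-c_i^*\|_2^2\le C\cD_* .
\]
Now \eqref{coercive} follows from \eqref{psi}, \eqref{apriori} and $\|v\|_2^2\le C\cD_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\textbf{Step 1. The steady currents are small.} Let $\kappa=\|u^*\|_\infty+\sum_i\|\na\mu_i^*\|_\infty$. We apply \eqref{work} to the steady state and use $\dv J_i^*=0$. In view of \eqref{apriori},
\[
\|u^*\|_2^2+\sum_i\|\na\mu_i^*\|_2^2\le C\sum_{i\in\cO}\Big|\int_{\pa\Omega}\big(\mu_i^*-\min_{\pa\Omega}\mu_i^*\big)J_i^*\cdot n\,dS\Big|\le C\theta .
\]
The functions $u^*$ and $\na\mu_i^*$ are bounded in $C^1$, again by \eqref{apriori}. The interpolation inequality $\|f\|_\infty^{d+2}\le C\|f\|_{C^1}^d\|f\|_2^2$ therefore gives
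\begin{equation}\label{kappa}
\kappa\le C\theta^{1/(d+2)},\qquad\|J_i^*\|_\infty\le C\kappa .
\end{equation}

\textbf{Step 2. The relative energy identity.} The difference of the fluxes is
\[
J_i-J_i^*=c_iv-D_ic_i\na w_i+(r_i-1)J_i^*.
\]
After absorbing gradients into a pressure $q$, the difference of the velocities solves
\[
\pa_tv+\beta(u\cdot\na v+v\cdot\na u^*)-\nu\Delta v+\na q=-K\sum_i\big(c_i\na w_i+(c_i-c_i^*)\na\mu_i^*\big).
\]
We test $\pa_tc_i+\dv(J_i-J_i^*)=0$ with $w_i$, and the equation for $v$ with $v/K$. There are no boundary terms, since $w_i=0$ on $\pa\Omega$ for $i\in\cO$ and $(J_i-J_i^*)\cdot n=0$ for $i\in\cB$. When we add the results, the terms $\int c_iv\cdot\na w_i$ cancel, and
\begin{equation}\label{relative}
\frac{d\cF}{dt}+\cD_*=\sum_i\int(r_i-1)J_i^*\cdot\na w_i-\sum_i\int(c_i-c_i^*)v\cdot\na\mu_i^*+\frac\beta K\int(v\cdot\na v)\cdot u^*.
\end{equation}

\textbf{Step 3. Decay.} We have no uniform lower bound on $c_i$, so the first sum in \eqref{relative} needs care where $r_i$ is small. Let $\Theta(s)=s-1-\log s$ for $0<s\le1$, and $\Theta(s)=0$ for $s\ge1$. Then
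\[
(r_i-1)\na w_i=(r_i-1)_+\na w_i-z_i(1-r_i)_+\na\phi+\na\Theta(r_i).
\]
The last term does not contribute. Indeed, $\dv J_i^*=0$, and on $\pa\Omega$ either $r_i=1$ or $J_i^*\cdot n=0$. By \eqref{psi}, both $(r_i-1)_+^2/r_i$ and $(1-r_i)_+^2$ are at most $2\psi(r_i)$. Hence
\[
\Big|\int(r_i-1)J_i^*\cdot\na w_i\Big|\le C\kappa\big(\cF^{1/2}\cD_*^{1/2}+\cF\big).
\]
The other two terms in \eqref{relative} are bounded by $\kappa\sum_i\int|c_i-c_i^*||v|$ and by $C\kappa\cD_*$, respectively.

For $t\ge T_0$, Theorem \ref{thm:ball} allows us to apply Lemma \ref{lem:coercive}, and we conclude that
\[
\frac{d\cF}{dt}+\cD_*\le C\kappa\,\cD_* .
\]
By \eqref{kappa}, we can choose $\theta_0$ so that $C\kappa\le1/2$. A second use of \eqref{coercive} then gives $d\cF/dt\le-\omega\cF$ for $t\ge T_0$. Moreover $\cF(T_0)\le C$. Finally, \eqref{psi} and the Cauchy-Schwarz inequality give
\[
\|c_i-c_i^*\|_1^2\le2\big(\|c_i\|_1+\|c_i^*\|_1\big)\int c_i^*\psi(r_i)\le C\cF .
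\]
This proves \eqref{decay}.

\textbf{Step 4. Uniqueness.} Any smooth steady state is a smooth solution on $[0,\infty)$ along which $\cF$ is constant. By \eqref{decay} that constant is zero, so the steady state coincides with $(c_i^*,\Phi^*,u^*)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abdo} E. Abdo, \emph{Generalized logarithmic Sobolev inequalities on bounded domains and exponential decay to Boltzmann states for Nernst--Planck--Navier--Stokes systems}, arXiv:2610.24756 (2026).

\bibitem{bfs} D. Bothe, A. Fischer, J. Saal, \emph{Global well-posedness and stability of electrokinetic flows}, SIAM J. Math. Anal. 46 (2014), 1263--1316.

\bibitem{ci} P. Constantin, M. Ignatova, \emph{On the Nernst-Planck-Navier-Stokes system}, Arch. Ration. Mech. Anal. 232 (2019), 1379--1428.

\bibitem{cilfar} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Nernst-Planck-Navier-Stokes systems far from equilibrium}, Arch. Ration. Mech. Anal. 240 (2021), 1147--1168.

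\bibitem{cil} P. Constantin, M. Ignatova, F.-N. Lee, \emph{Existence and stability of nonequilibrium steady states of Nernst-Planck-Navier-Stokes systems}, Physica D 442 (2022), 133536; arXiv:2205.11553.

\bibitem{dwm} S. M. Davidson, M. Wessling, A. Mani, \emph{On the dynamical regimes of pattern-accelerated electroconvection}, Sci. Rep. 6 (2016), 22505.

\bibitem{dv} J. Droniou, J.-L. V\'azquez, \emph{Noncoercive convection-diffusion elliptic problems with Neumann boundary conditions}, Calc. Var. Partial Differential Equations 34 (2009), 413--434.

\bibitem{gg} H. Gajewski, K. Gr\"oger, \emph{On the basic equations for carrier transport in semiconductors}, J. Math. Anal. Appl. 113 (1986), 12--35.

\bibitem{galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{gt} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

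\bibitem{ggh} A. Glitzky, K. Gr\"oger, R. H\"unlich, \emph{Free energy and dissipation rate for reaction diffusion processes of electrically charged species}, Appl. Anal. 60 (1996), 201--217.

\bibitem{jerome} J. W. Jerome, \emph{The steady boundary value problem for charged incompressible fluids: PNP/Navier-Stokes systems}, Nonlinear Anal. 74 (2011), 7486--7498.

\bibitem{jn} A. J\"ungel, T. T. Nguyen, \emph{Time-uniform bounds and long-time asymptotics for a three-species drift-diffusion model for memristors}, arXiv:2611.32411 (2026).

\bibitem{lee1} F.-N. Lee, \emph{Long time dynamics of nonequilibrium electroconvection}, arXiv:2301.02088 (2023).

\bibitem{lee2} F.-N. Lee, \emph{Stability of weak electrokinetic flow}, arXiv:2501.04152 (2025).

\bibitem{mock} M. S. Mock, \emph{Analysis of Mathematical Models of Semiconductor Devices}, Boole Press, 1983.

\bibitem{rz} I. Rubinstein, B. Zaltzman, \emph{Electro-osmotically induced convection at a permselective membrane}, Phys. Rev. E 62 (2000), 2238--2251.

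\end{thebibliography}

\end{document}
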